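\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AK}{\operatorname{AK}}

\title{Beyond the Tran--Xu and Zhao--Ge bounds for the Erd\H{o}s--Frankl--Pach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
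\maketitle

\begin{abstract}
The Erd\H{o}s--Frankl--Pach problem asks for the largest size \(M_d(n)\) of a \((d+1)\)-uniform family on \(n\) points with VC-dimension at most \(d\). In 2026, Tran and Xu and, independently, Zhao and Ge improved the 1997 construction of Ahlswede and Khachatrian. For fixed \(d\) and large \(n\), the best of their bounds is \(\binom{n-1}{d}+\binom{n-3}{d-2}+O_d(n^{d-5})\), with no error term when \(d\in\{3,4\}\). The expression \(\binom{n-1}{d}+\binom{n-3}{d-2}\) is also the exact answer when \(d=2\).

We show that this expression is too small for every \(d\ge4\). An explicit construction gives
\[
M_d(n)\ge \binom{n-1}{d}+\binom{n-3}{d-2}+(1-o(1))\binom{n}{d-4}.
\]
In particular, \(M_4(n)\ge\binom{n-1}{4}+\binom{n-3}{2}+1\) for all \(n\ge 8\).
\end{abstract}

\section{Introduction}

A family \(\cF\subseteq 2^{[n]}\) \emph{shatters} a set \(S\) if every subset of \(S\) has the form \(F\cap S\) with \(F\in\cF\). The size of a largest shattered set is the \emph{VC-dimension} \(\VC(\cF)\). By the theorem of Sauer, Shelah, and Vapnik and Chervonenkis~\cite{Sauer,Shelah,VC}, the largest family on \([n]\) with VC-dimension at most \(d\) has exactly \(\sum_{i=0}^d\binom ni\) members.

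The corresponding problem for uniform families goes back to Erd\H{o}s~\cite{Erdos} and to Frankl and Pach~\cite{FP}, and it is still open. Write \(M_d(n)\) for the largest size of a family \(\cF\subseteq\binom{[n]}{d+1}\) with \(\VC(\cF)\le d\). One has \(M_0(n)=1\), and \(M_1(n)=n-1\) for \(n\ge4\).

\begin{ques}[Erd\H{o}s--Frankl--Pach]\label{question:EFP}
What is \(M_d(n)\) when \(d\ge2\) and \(n\ge 2d+2\)?
\end{ques}

A star shows that \(M_d(n)\ge\binom{n-1}{d}\), and Frankl and Pach~\cite{FP} proved that \(M_d(n)\le\binom nd\). The upper bound was lowered by Mubayi and Zhao~\cite{MZ} for prime powers \(d\) and large \(n\), by Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ} throughout the range of Question~\ref{question:EFP}, and by Chao, Xu, Yip and Zhang~\cite{CXYZ} for fixed \(d\) and large \(n\). Yang and Yu~\cite{YY} then showed that, for every fixed \(d\ge2\),
\begin{equation}\label{eq:YY}
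M_d(n)=\binom{n-1}{d}+O_d(n^{d-2}).
\end{equation}

As for constructions, Ahlswede and Khachatrian~\cite{AK} proved that \(M_d(n)\) is at least
\[
\AK_d(n):=\binom{n-1}{d}+\binom{n-4}{d-2}.
\]
Mubayi and Zhao~\cite{MZ} conjectured that equality holds for large \(n\), and Wang, Xu and Zhang~\cite{WXZ} confirmed this for \(d=2\) and \(n\ge7\). For \(d\ge3\) the conjecture was refuted independently by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZG1}. Tran and Xu proved that \(M_3(n)\ge\binom{n-1}{3}+n-3\) for \(n\ge6\), and that
\begin{equation}\label{eq:TX}
M_d(n)\ge \AK_d(n)+\binom{n-6}{d-3}+2M_{d-4}(n-6)
\end{equation}
for \(d\ge4\) and \(n\ge2d\). In the concluding section of~\cite{ZG2}, Zhao and Ge strengthened this to
\begin{equation}\label{eq:ZG}
M_d(n)\ge \AK_d(n)+M_{d-3}(n-5)+2M_{d-4}(n-6)
\end{equation}
for \(d\ge4\) and \(n\ge d+3\). To our knowledge, \eqref{eq:ZG} is the best previous lower bound for fixed \(d\ge4\) and large \(n\).

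All these results lie on or very near the single expression
\[
L_d(n):=\binom{n-1}{d}+\binom{n-3}{d-2}
=\AK_d(n)+\binom{n-6}{d-3}+\binom{n-6}{d-4}+\binom{n-5}{d-4}.
\]
Indeed, \(L_2(n)\) is the value found in~\cite{WXZ}, and \(L_3(n)\) is the bound of Tran and Xu, which they conjecture to be sharp for large \(n\). When \(d=4\) and \(n\ge9\), the right-hand sides of \eqref{eq:TX} and \eqref{eq:ZG} both equal \(L_4(n)\). For fixed \(d\ge5\) they are both \(L_d(n)+O_d(n^{d-5})\), by \eqref{eq:YY}.

We show that \(M_d(n)\) exceeds \(L_d(n)\) for every \(d\ge4\) and all large \(n\).

\begin{theorem}\label{thm:main}
We have the following lower bounds.
\begin{itemize}
\item[\rm (i)] If \(n\ge8\), then
\[
M_4(n)\ge\binom{n-1}{4}+\binom{n-3}{2}+1.
\]
\item[\rm (ii)] If \(d\ge5\) and \(n\ge2d\), then
\[
M_d(n)\ge\AK_d(n)+\binom{n-6}{d-3}+2\binom{n-7}{d-4}+\binom{n-8}{d-4}+M_{d-5}(n-8).
\]
\end{itemize}
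\end{theorem}

For fixed \(d\ge4\), the bounds \eqref{eq:TX} and \eqref{eq:ZG} exceed \(\AK_d(n)+\binom{n-6}{d-3}\) by \((2+o(1))\binom{n}{d-4}\). Theorem~\ref{thm:main} raises the constant from \(2\) to \(3\), so that
\begin{equation}\label{eq:asymptotic}
M_d(n)\ge L_d(n)+(1-o(1))\binom{n}{d-4}.
\end{equation}
For instance, the gain over \eqref{eq:ZG} is exactly \(1\) when \(d=4\) and \(n\ge9\), and exactly \(n-8\) when \(d=5\) and \(n\ge12\). The gain over \eqref{eq:TX} is positive already when \(n\) is linear in \(d\). By the Frankl--Pach bound applied to \(M_{d-4}(n-6)\), it is at least
\[
2\binom{n-7}{d-4}+\binom{n-8}{d-4}-2\binom{n-6}{d-4}\ge\left(1-\frac{4(d-4)}{n-6}\right)\binom{n-6}{d-4},
\]
which is positive for \(n\ge\max\{2d,4d-9\}\).

We use the framework of Tran and Xu~\cite{TX}, also used in~\cite{ZG2}: the family is described by its intersections with a small core, and missing traces are certified by a finite table. The new ingredient is a \(7\)-point core in which all subsets of size at least five are used, and whose \(4\)-subsets can be selected in two compatible ways, one with \(24\) members and the other with \(25\). An eighth point decides which selection applies. Every step of the proof can be checked by hand.

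\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:proof}

Fix \(d\ge5\) and \(n\ge2d\). Part (i) uses the same core with no recursion, and is proved in Appendix~\ref{appendix}. We abbreviate subsets of \([7]\) by strings of digits, so that \(1467\) means \(\{1,4,6,7\}\). Put \(\Tr_{\cF}(S)=\{F\cap S:F\in\cF\}\), and call \(T\subseteq S\) a \emph{missing trace} on \(S\) if \(T\notin\Tr_{\cF}(S)\).

A \((d+1)\)-set shattered by a \((d+1)\)-uniform family must belong to that family. This gives the following standard criterion.

\begin{fact}\label{fact:missing}
If \(\cF\subseteq\binom{[n]}{d+1}\) has a missing trace on each of its members, then \(\VC(\cF)\le d\).
\end{fact}

Take the core \(C=[7]\) and let \(U=[n]\setminus C\), so that \(8\in U\). Let \(\cB=\bigsqcup_{i=1}^7\cB_i\subseteq2^C\), where
\[
\begin{aligned}
\cB_1={}&\{2\},\\
\cB_2={}&\{12,13,15,16,24,27\},\\
\cB_3={}&\{123,124,125,126,127,134,135,136,156,234,245,246,247,257,267,347\},\\
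\cB_4={}&\{1234,1235,1236,1245,1246,1247,1256,1257,1267,1345,1346,\\
&\phantom{\{}1347,1356,1567,2345,2346,2347,2457,2467,3457,3467\},\\
\cB_i={}&\binom{C}{i}\qquad\text{for } i=5,6,7.
\end{aligned}
\]
Thus \((|\cB_1|,\ldots,|\cB_7|)=(1,6,16,21,21,7,1)\). The two ways of extending \(\cB_4\) are given by
\[
\cX=\{1467,2367,3456\}\qquad\text{and}\qquad\cY=\{1456,1457,2356,2357\}.
\]
The families \(\cB\), \(\cX\) and \(\cY\) are pairwise disjoint. Finally, fix \(\cH\subseteq\binom{U\setminus\{8\}}{d-4}\) with \(\VC(\cH)\le d-5\) and \(|\cH|=M_{d-5}(n-8)\). Our family is
\[
\begin{aligned}
\cF={}&\bigg\{P\cup B:P\in\cB,\ B\in\binom{U}{d+1-|P|}\bigg\}\\
&\cup\bigg\{P\cup B:P\in\cX,\ B\in\binom{U}{d-3},\ 8\notin B\bigg\}\\
&\cup\bigg\{P\cup B:P\in\cY,\ B\in\binom{U}{d-3},\ 8\in B\bigg\}\\
&\cup\big\{1467\cup\{8\}\cup H:H\in\cH\big\},
\end{aligned}
\]
where \(\binom Uj\) is empty for \(j<0\). The four parts are pairwise disjoint and \((d+1)\)-uniform. Put \(N=n-7\). The second and third parts together have \(3\binom{N}{d-3}+\binom{N-1}{d-4}\) members. By Vandermonde's identity,
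\[
\begin{aligned}
|\cF|={}&\binom Nd+6\binom N{d-1}+16\binom N{d-2}+24\binom N{d-3}+21\binom N{d-4}\\
&+7\binom N{d-5}+\binom N{d-6}+\binom{N-1}{d-4}+|\cH|\\
={}&\sum_{j=0}^6\binom6j\binom N{d-j}+\sum_{j=0}^3\binom3j\binom N{d-2-j}\\
&+\binom N{d-3}+3\binom N{d-4}+\binom{N-1}{d-4}+|\cH|\\
={}&\AK_d(n)+\binom{n-6}{d-3}+2\binom{n-7}{d-4}+\binom{n-8}{d-4}+M_{d-5}(n-8).
\end{aligned}
\]
This is the required size, so only the VC-dimension remains to be bounded.

\begin{prop}\label{prop:VC}
\(\VC(\cF)\le d\).
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:VC}]
Every member of \(\cF\) meets \(C\) in a set from \(\cQ:=\cB\cup\cX\cup\cY\). For \(\sigma\subseteq P\subseteq C\), call \(Q\in\cQ\) a \emph{blocker} of \((P,\sigma)\) if
\[
|Q|\le|P|\qquad\text{and}\qquad Q\cap P=\sigma.
\]
Fix \(F=P\cup B\in\cF\), where \(P=F\cap C\) and \(B=F\cap U\). We find a missing trace on \(F\) in one of three ways.

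\begin{claim}\label{claim:blockers}
Let \(\sigma\subseteq P\).
\begin{itemize}
\item[\rm (a)] If \((P,\sigma)\) has no blocker, then \(\sigma\cup B\) is a missing trace on \(F\).
\item[\rm (b)] If every blocker \(Q\) of \((P,\sigma)\) satisfies \(|Q|=|P|\) and \(Q\cup B\notin\cF\), then \(\sigma\cup B\) is a missing trace on \(F\).
\item[\rm (c)] Suppose that \(|P|=4\), \(|\sigma|=1\), and \(Q\) is the only blocker of \((P,\sigma)\). Let \(Y\subseteq B\) be such that no \(B'\subseteq U\) with \(Q\cup B'\in\cF\) has \(B'\cap B=Y\). Then \(\sigma\cup Y\) is a missing trace on \(F\).
\end{itemize}
\end{claim}

\begin{poc}
Consider a member \(F'=Q'\cup B'\) of \(\cF\), with \(Q'\subseteq C\) and \(B'\subseteq U\).

If \(F'\cap F=\sigma\cup B\), then \(Q'\cap P=\sigma\) and \(B\subseteq B'\). Since \(|F'|=|F|\), we get \(|Q'|\le|P|\), so \(Q'\) is a blocker. This proves (a). Under the hypothesis of (b) we also have \(|Q'|=|P|\). Hence \(B'=B\) and \(Q'\cup B\in\cF\), a contradiction.

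For (c), suppose that \(F'\cap F=\sigma\cup Y\). Then \(Q'\cap P=\sigma\), so \(|Q'|\le|\sigma|+|C\setminus P|=4\). Thus \(Q'\) is a blocker, and \(Q'=Q\). But \(B'\cap B=Y\), contrary to the choice of \(Y\).
\end{poc}

The blockers of \((P,\sigma)\) are found by adding at most \(|P|-|\sigma|\) points of \(C\setminus P\) to \(\sigma\) and keeping the sets that lie in \(\cQ\). To make this quick, we list all subsets of \(C\) that are \emph{not} in \(\cQ\):
\begin{equation}\label{eq:absent}
\begin{gathered}
\emptyset,\ 1,\ 3,\ 4,\ 5,\ 6,\ 7,\\
14,\ 17,\ 23,\ 25,\ 26,\ 34,\ 35,\ 36,\ 37,\ 45,\ 46,\ 47,\ 56,\ 57,\ 67,\\
137,\ 145,\ 146,\ 147,\ 157,\ 167,\ 235,\ 236,\ 237,\ 256,\\
345,\ 346,\ 356,\ 357,\ 367,\ 456,\ 457,\ 467,\ 567,\\
1237,\ 1357,\ 1367,\ 2456,\ 2567,\ 3567,\ 4567.
\end{gathered}
\end{equation}

We begin with the patterns for which part (a) suffices. The only member of \(\cQ\) of size at most three that avoids both \(1\) and \(2\) is \(347\). Therefore \((P,\emptyset)\) has no blocker whenever \(12\subseteq P\), \(|P|\in\{4,5\}\) and \(P\ne1256\). None of the pairs \((P,\sigma)\) in the next table has a blocker either:
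\[
\begin{array}{l|c@{\hspace{2.5em}}l|c}
P&\sigma&P&\sigma\\
\hline
2,\ 12,\ 123,\ 124,\ 127,\ 2356,\ 23456,\ 23567&\emptyset&347,\ 2347,\ 34567&37\\
13,\ 134,\ 13456,\ 13457,\ 13467&3&245&45\\
24,\ 234,\ 23457,\ 23467&4&246&46\\
15,\ 125,\ 14567&5&156,\ 1356,\ 13567&56\\
16,\ 126&6&257&57\\
27,\ 247,\ 2457,\ 2467,\ 24567&7&267&67\\
135&35&1347&137\\
136&36&1567&567
\end{array}
\]
For example, the candidates for \((34567,37)\) are \(37,137,237,1237\), and those for \((13567,56)\) are \(56,256,456,2456\). All of them appear in \eqref{eq:absent}.

We have now assigned to each of the \(21\) five-element sets \(P'\subseteq C\) a set \(\sigma\) with \(|\sigma|\le2\) such that \((P',\sigma)\) has no blocker. Any \(Q\subseteq C\) with \(Q\cap P'=\sigma\) has at most four elements, so no such \(Q\) lies in \(\cQ\). It follows that \((P,\sigma)\) has no blocker for any \(P\supseteq P'\), which takes care of \(|P|\in\{6,7\}\).

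By Claim~\ref{claim:blockers}(a), there is therefore a missing trace on \(F\) unless
\[
P\in\{1256,1345,1346,2345,2346,3457,3467\}\cup\cX\cup(\cY\setminus\{2356\}).
\]
For these patterns we distinguish two cases.

\medskip
\noindent\textbf{Case 1: \(8\notin B\).}
Here \(P\notin\cY\). For each of the ten remaining patterns, the following table gives a set \(\sigma\) and all blockers of \((P,\sigma)\):
\[
\begin{array}{c|c|l@{\hspace{3em}}c|c|l}
P&\sigma&\text{blockers}&P&\sigma&\text{blockers}\\
\hline
1256&256&2356&3457&357&2357\\
1345&35&2356,\ 2357&3467&37&2357\\
1346&3&2357&1467&6&2356\\
2345&45&1456,\ 1457&2367&7&1457\\
2346&4&1457&3456&456&1456
\end{array}
\]
Every blocker \(Q\) in the table lies in \(\cY\). Since \(8\notin B\), we have \(Q\cup B\notin\cF\). So \(\sigma\cup B\) is a missing trace by Claim~\ref{claim:blockers}(b).

\medskip
\noindent\textbf{Case 2: \(8\in B\).}
Here \(P\notin\{2367,3456\}\). The eleven remaining patterns fall into three groups, and each pair \((P,\sigma)\) below has exactly one blocker \(Q\):
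\[
\begin{array}[t]{c|c|c}
P&\sigma&Q\\
\hline
1256&56&3456\\
1345&3&2367\\
1456&456&3456\\
3457&37&2367\\
3467&367&2367
\end{array}
\hspace{3em}
\begin{array}[t]{c|c|c}
P&\sigma&Q\\
\hline
1346&3&2357\\
2346&4&1457\\
1457&5&2356\\
1467&6&2356
\end{array}
\hspace{3em}
\begin{array}[t]{c|c|c}
P&\sigma&Q\\
\hline
2345&4&1467\\
2357&7&1467
\end{array}
\]

In the first group \(Q\in\{2367,3456\}\). Members of \(\cF\) with either of these cores avoid the point \(8\), so \(Q\cup B\notin\cF\). Again \(\sigma\cup B\) is a missing trace by Claim~\ref{claim:blockers}(b).

In the second group \(|\sigma|=1\) and \(Q\in\cY\). If \(B'\subseteq U\) and \(Q\cup B'\in\cF\), then \(8\in B'\cap B\). Hence Claim~\ref{claim:blockers}(c) applies with \(Y=\emptyset\), and \(\sigma\) is a missing trace.

In the third group \(|\sigma|=1\) and \(Q=1467\). The set \(B\setminus\{8\}\) has \(d-4\) elements, while \(\VC(\cH)\le d-5\). So there is \(Z\subseteq B\setminus\{8\}\) with \(Z\notin\Tr_{\cH}(B\setminus\{8\})\). Put \(Y=\{8\}\cup Z\). Suppose that \(B'\subseteq U\) satisfies \(1467\cup B'\in\cF\) and \(B'\cap B=Y\). Then \(8\in B'\), so \(B'=\{8\}\cup H\) for some \(H\in\cH\). This gives \(H\cap(B\setminus\{8\})=Z\), a contradiction. Thus \(\sigma\cup Y\) is a missing trace by Claim~\ref{claim:blockers}(c).

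\medskip
We have found a missing trace on every member of \(\cF\), and Fact~\ref{fact:missing} gives \(\VC(\cF)\le d\).
\end{proof}

Hence \(M_d(n)\ge|\cF|\), and Theorem~\ref{thm:main}(ii) follows from the count above.

\section{Some remarks}

The additional term of order \(n^{d-4}\) comes from the inequality \(|\cY|>|\cX|\). Its mechanism is visible in Claim~\ref{claim:blockers}(c). In a \(7\)-point core, a set meeting a \(4\)-set in a single point has at most four elements. Hence the patterns of size five or more never interfere with a one-point certificate for a \(4\)-pattern. The conflicts created by the larger selection \(\cY\), namely the second group in Case 2, all concern one-point certificates. They disappear because every member of \(\cF\) with core in \(\cY\) contains the point \(8\).

We prove no new upper bound, and Question~\ref{question:EFP} remains open even for fixed \(d\ge4\) and large \(n\). In particular, we do not know whether the coefficient of \(\binom{n}{d-4}\) in \eqref{eq:asymptotic} is best possible, or whether equality holds in Theorem~\ref{thm:main}(i) for large \(n\). We do expect \eqref{eq:asymptotic} to give the right order of magnitude for \(M_d(n)-L_d(n)\). Theorem~\ref{thm:main} is the lower half of the following statement.

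\begin{conj}
For every fixed \(d\ge4\), as \(n\to\infty\),
\[
M_d(n)=\binom{n-1}{d}+\binom{n-3}{d-2}+\Theta_d(n^{d-4}).
\]
\end{conj}

\begin{thebibliography}{99}

\bibitem{AK}
R.~Ahlswede and L.~H. Khachatrian.
Counterexample to the Frankl--Pach conjecture for uniform, dense families.
\emph{Combinatorica}, 17(2):299--301, 1997.

\bibitem{CXYZ}
T.-W. Chao, Z.~Xu, C.~H. Yip, and S.~Zhang.
Uniform set systems with small VC-dimension.
arXiv:2501.13850, 2025.

\bibitem{Erdos}
P.~Erd\H{o}s.
On some problems in graph theory, combinatorial analysis and combinatorial number theory.
In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{FP}
P.~Frankl and J.~Pach.
On disjointly representable sets.
\emph{Combinatorica}, 4(1):39--45, 1984.

\bibitem{GXYZZ}
G.~Ge, Z.~Xu, C.~H. Yip, S.~Zhang, and X.~Zhao.
The Frankl--Pach upper bound is not tight for any uniformity.
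arXiv:2412.11901, 2024.

\bibitem{MZ}
D.~Mubayi and Y.~Zhao.
On the VC-dimension of uniform hypergraphs.
\emph{J. Algebraic Combin.}, 25(1):101--110, 2007.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{TX}
T.~Tran and Z.~Xu.
Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem.
arXiv:2606.23469, 2026.

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16(2):264--280, 1971.

\bibitem{WXZ}
J.~Wang, Z.~Xu, and S.~Zhang.
Largest \(3\)-uniform set systems with VC-dimension \(2\).
arXiv:2505.07756, 2025.

\bibitem{YY}
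T.~Yang and X.~Yu.
Maximum size of a uniform family with bounded VC-dimension.
arXiv:2508.14334, 2025.

\bibitem{ZG1}
X.~Zhao and G.~Ge.
Recursive lower bounds for uniform set systems of bounded VC-dimension.
arXiv:2606.22064, 2026.

\bibitem{ZG2}
X.~Zhao and G.~Ge.
Recursive lifting beyond the Ahlswede--Khachatrian construction.
arXiv:2607.04858, 2026.

\end{thebibliography}

\appendix

\section{The \(5\)-uniform construction}\label{appendix}

Here we treat \(d=4\), where the family \(\cH\) is absent.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let \(n\ge8\), and let \(C\), \(U\), \(\cB\), \(\cX\) and \(\cY\) be as in Section~\ref{sec:proof}. Put
\[
\cF_4=\bigg\{P\cup B:P\in\cB,\ B\in\binom{U}{5-|P|}\bigg\}
\cup\big\{P\cup\{y\}:P\in\cX,\ 9\le y\le n\big\}
\cup\big\{P\cup\{8\}:P\in\cY\big\}.
\]
With \(N=n-7\),
\[
\begin{aligned}
|\cF_4|&=\binom N4+6\binom N3+16\binom N2+21N+21+3(N-1)+4\\
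&=\binom{N+6}{4}+\binom{N+4}{2}+1=\binom{n-1}{4}+\binom{n-3}{2}+1.
\end{aligned}
\]

The proof of Claim~\ref{claim:blockers} uses only that the family is uniform and that its members meet \(C\) in sets from \(\cQ\). So the claim holds for \(\cF_4\). The tables of blockers do not depend on \(d\). Moreover, members of \(\cF_4\) with core in \(\cY\) contain \(8\), and those with core in \(\cX\) avoid \(8\). The proof of Proposition~\ref{prop:VC} therefore applies unchanged, apart from the third group in Case 2, which is the only place where \(\cH\) was used.

In that group \(B=\{8\}\) and the only blocker is \(1467\). Since \(1467\cup\{8\}\notin\cF_4\), Claim~\ref{claim:blockers}(b) shows that \(\sigma\cup\{8\}\) is a missing trace. Fact~\ref{fact:missing} now gives \(\VC(\cF_4)\le4\).
\end{proof}

\end{document}
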